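# Universality and Cost of Non-Interference for Fine-Grained Concurrent Objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Herlihy's theorem, compare-and-swap (CAS) implements every atomic object without blocking. We determine whether this remains true when the implementation must satisfy non-interference, and so must hide whether and when it is called by threads that hold secrets.

For deterministic code, CAS is universal in this sense exactly when the security lattice is a chain. On every other lattice, some finite-state secure object has no non-interfering, linearizable, obstruction-free implementation, even with swap and fetch-and-add.

With private coins, CAS is universal for every lattice. We give one construction, taking $5n$ expected steps per call for $n$ threads, whose results and timing are distributed exactly like those of an atomic object with independent random delays. Its cost is optimal up to a constant factor for this guarantee. Non-interference alone already requires $\Omega(n\log\log n/\log n)$ expected loads, stores and CAS steps, even for a thread that runs alone.

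## I. Introduction

*Non-interference* requires that what is observed at one security level does not depend on activity at levels that may not flow to it [12]. For concurrent programs, observations include timing, because races turn differences in timing into differences in values [18].

Frumin, Krebbers and Birkedal [11] introduced SeLoC, a logic for verifying timing-sensitive non-interference of *fine-grained* concurrent modules, that is, modules built from instructions such as CAS. Their aim is to bring compositional reasoning about security up to the level reached for functional correctness.

For functional correctness, that reasoning rests on two facts. A linearizable module can be treated as atomic by its clients [15], and every atomic specification has a wait-free linearizable implementation from CAS [14]. A logic can certify a given module, but it does not tell us whether a secure module exists. We therefore ask: *if an object is secure when its operations are atomic, can it be implemented securely without blocking, and at what cost?*

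There are two obstacles. First, a failed CAS reveals that another thread was active. Second, the usual way to bound failures is to let threads help each other, and helping lets a secret call change the order of public calls.

**Contributions.** We answer the question for every finite security lattice.

- We give a randomized universal construction that no client or scheduler can distinguish from a randomly delayed atomic object, provided its coins stay private (§V). Its code does not depend on the security policy.
- We show that deterministic CAS is universal if and only if the lattice is a chain (§VI). The familiar two-level lattice is thus not representative.
- We show that no finite number of commuting instruction families, such as atomic add, and, or and xor, restores deterministic universality on all lattices (§VII-B).
- We prove a nearly linear lower bound for all randomized secure implementations from CAS, and a linear bound for those with the guarantee of our construction (§VII-C).

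The proofs are self-contained. They have not been mechanized.

## II. Motivating Examples

### A. Retrying and helping

The standard lock-free implementation of an object keeps its state in one location:

```
repeat  q := load X;  (q', r) := apply(op, q)  until CAS(X, q, q');
return r
```

Suppose a thread updates the secret part of the state only when a secret bit is true. A concurrent public call then retries only when that bit is true. This leaks the bit, although the atomic object may be perfectly secure.

A wait-free implementation lets threads announce their calls and apply the calls announced by others. It can be padded to a fixed length, but a leak can remain. If a public thread announces a call and pauses, a secret call may put it into effect before a second public call that would otherwise have overtaken it.

### B. Incomparable levels

Let $h_1,h_2$ be incomparable levels. The *diamond object* has a bit $x$, initially $0$, and fields $y_1,y_2\in\{\bot,0,1\}$, initially $\bot$. It is used by six threads:

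| Thread | Level | Atomic operation |
|---|---|---|
| $A$ | $h_1\sqcap h_2$ | $x:=1$ |
| $C_k$ for $k=1,2$ | $h_k$ | $y_k:=x$; return $x$ |
| $G_k$ for $k=1,2$ | $h_k$ | return $x$ |
| $T$ | $h_1\sqcup h_2$ | return $(x,y_1,y_2)$ |

Every operation writes only at its own level and reads only at or below it. Nevertheless, we will see that deterministic CAS cannot implement this object securely.

### C. Guessing instead of reading

Suppose a location always holds one of $M$ values. A thread can choose the expected value of its CAS uniformly at random, without reading the location. The CAS then succeeds with probability $1/M$, whatever the other threads have done, so its failures reveal nothing. To exploit this, we will order all calls through a location with only $2n$ values.

## III. Preliminaries

### A. Objects and scheduler semantics

Fix threads $1,\dots,n$, a finite lattice $(\mathcal L,\sqsubseteq)$, and a level $\lambda(i)\in\mathcal L$ for each thread. If $w$ is a sequence whose entries belong to threads, then $w|\ell$ keeps the entries of the threads $i$ with $\lambda(i)\sqsubseteq\ell$.

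A *call* is a pair $(i,o)$ of a thread and an operation. An *object* is a function $\mathit{res}$ on nonempty sequences of calls. It gives the result of the last call when the calls are executed atomically in that order.

**Definition 1 (Secure object).** An object is *secure* if $\mathit{res}(w\cdot c)=\mathit{res}((w|\lambda(i))\cdot c)$ for every sequence $w$ and call $c=(i,o)$.

An *implementation* consists of an initial heap and a state machine for each thread. Locations hold arbitrary values, and any thread may access any location. An *instruction* is a function $\varphi$ on values. Executing it on a location atomically replaces the content $v$ by $\varphi(v)$ and returns $v$. We use two classes of instructions:

- A *conditional store* is an instruction for which there is a value $b$ with $\varphi(v)\in\{v,b\}$ for all $v$. Loads, stores, swaps and CAS instructions are conditional stores.
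- A *commuting family* is a set of pairwise commuting instructions. The fetch-and-add instructions form one.

In a *step*, a thread uses its local state and finitely many private coins to choose a location and an instruction. It executes the instruction, updates its local state, and possibly returns from its call. A *deterministic* implementation uses no coins. A purely local step can be represented as a load of an unused location, so our negative results also hold when local computation takes steps, as it does in [11].

A *workload* gives each thread a sequence of operations to call. A *schedule* $\sigma$ is a finite sequence of threads. A scheduled thread with no call in progress takes the first step of its next call. If its workload is exhausted, it does nothing. In particular, library code runs only inside calls.

The *trace* $\mathit{tr}(\sigma)$ records, for each position of $\sigma$, the thread, the operation it starts (if any), and the result it returns (if any).

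An implementation is *linearizable* if, in every possible trace, the completed calls and some pending calls can be ordered so that the results agree with $\mathit{res}$, and a call that returns before another starts comes first. It is *obstruction-free* if, from every reachable configuration, a thread that runs alone finishes its call with probability one.

### B. Non-interference

**Definition 2 (Security).** An implementation is *non-interfering* if, for every level $\ell$ and schedule $\sigma$, the distribution of $\mathit{tr}(\sigma)|\ell$ is the same for any two workloads that agree on the threads $i$ with $\lambda(i)\sqsubseteq\ell$. It is *secure* if it is non-interfering, linearizable and obstruction-free.

As in the lock-step conditions of [11], [18], two runs are compared under the same schedule. Here the secret is the workload, because a client may use its secrets to decide which calls to make.

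Giving the remaining threads empty workloads shows that

$$\mathit{tr}(\sigma)|\ell\quad\text{and}\quad \mathit{tr}(\sigma|\ell)\quad\text{have the same distribution.}\tag{1}$$

In our negative results every thread makes just one call. There we allow the symbol $i^*$ in schedules, meaning that $i$ runs until its call has returned. Property (1) extends to the results of calls under such schedules: replace each $i^*$ by $i^N$, let $N\to\infty$, and use obstruction-freedom.

### C. Delayed atomic objects

An *environment* is a possibly randomized strategy that sees the whole trace so far. It chooses the next thread and, if that thread has no call in progress, the operation it starts, if any. Environments cover all clients and schedulers that do not inspect the implementation's heap, local states or coins.

**Definition 3 (Exactness).** Let $\mu$ be a distribution on pairs of integers $1\le K\le R$. In the *delayed atomic object*, each call independently draws $(K,R)$ from $\mu$. It takes effect atomically at its $K$-th step and returns at its $R$-th step. An implementation is *exact* if, for some $\mu$, it has the same distribution of traces as the delayed atomic object in every environment.

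**Proposition 4.** An exact implementation of a secure object is secure.

*Proof.* It suffices to consider the delayed atomic object. It is linearizable in the order of effects, and every call returns after finitely many of its own steps. Fix a schedule and all delays. The positions at which the calls of a thread start, take effect and return do not depend on the other workloads. By Definition 1, the results at levels $\sqsubseteq\ell$ depend only on the calls at those levels and their order. ∎

## IV. Overview of the Results

**Theorem 5 (Universality).** Every object for $n$ threads has an exact implementation from load, store and CAS in which a call takes $5n$ steps in expectation. Hence every secure object, on every lattice, has a secure implementation.

The coins cannot be dispensed with.

**Theorem 6 (Deterministic implementations).**

1. If $\mathcal L$ is a chain, every secure object has a deterministic secure implementation from load, store and CAS, with $O(n)$ steps per call.
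2. If $\mathcal L$ is not a chain, the diamond object has no deterministic secure implementation from conditional stores and one commuting family.
3. For every $k\ge1$, some secure object on some finite lattice has no deterministic secure implementation from conditional stores and $k$ commuting families.

The loop of §II-A takes two steps in the absence of contention. With security, the cost becomes almost linear in the number of threads.

**Theorem 7 (Cost).** For each $m\ge2$ there is a secure object for $n=3m+4$ threads, on a powerset lattice, with the following property. Consider an implementation from conditional stores in which every call, run alone from the initial configuration, takes at most $B$ expected steps.

1. If the implementation is secure, then $B=\Omega(n\log\log n/\log n)$.
2. If it is exact, then $B=\Omega(n)$.

## V. A Universal Construction

### A. Implementation

The $k$-th call of thread $i$ has the *tag* $(i,k\bmod2)$. A location $W$, initially $(1,0)$, holds the tag of the latest call to have taken effect. Each thread $i$ has a location $R_i$ for announcements, initially $(\varepsilon,\bot,\bot)$.

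Between calls, a thread keeps a counter $k$, initially $0$, and a sequence of calls $S$, initially empty. We write $\#_j(S)$ for the number of calls of thread $j$ in $S$.

```
call(o), by thread i:
1   k := k + 1
2   repeat
3       g := uniformly random element of {1,...,n} × {0,1}
4       store R_i (S, o, g)
5   until CAS(W, g, (i, k mod 2)) succeeds
6   for j = 1,...,n:  (S_j, o_j, g_j) := load R_j
7   S := a longest sequence among S_1,...,S_n
8   U := empty;  (j, b) := (i, k mod 2)
9   while b ≠ #_j(S) mod 2:
10      U := (j, o_j) · U;  (j, b) := g_j
11  S := S · U
12  return res(the prefix of S ending with the k-th call of i)
```

A successful guess is the tag of the preceding call. Since guesses are announced before they are tried, other threads can follow these backward links even if a thread pauses right after its CAS. The next lemma shows that one parity bit suffices to resolve them.

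### B. Functional correctness

Let $e_1,e_2,\dots$ be the calls in the order of their successful CAS steps.

**Lemma 8.** For every schedule and all outcomes of the coins, if $e_t$ returns, it returns $\mathit{res}(e_1\cdots e_t)$. The loop at line 9 runs at most $n$ times.

*Proof.* The location $W$ always holds the tag of the last call in this order. So the successful guess of $e_r$ is the tag of $e_{r-1}$, or $(1,0)$ if $r=1$.

We show by induction on time that each sequence computed at line 11 is a prefix of $e_1e_2\cdots$ and contains the call that computes it. In particular, a sequence announced by a thread contains all earlier calls of that thread.

Let $e_t$ be the $k$-th call of $i$. By induction, line 7 selects a prefix $S=e_1\cdots e_s$ that extends every $S_j$. If $s\ge t$, then $\#_i(S)=k$, so the loop is skipped and the claim holds.

Otherwise take $s<r\le t$, and let $e_r$ be the $k'$-th call of thread $j$. Line 6 loads $R_j$ after the successful CAS of $e_r$. The loaded triple was not written by a later call of $j$, since then $S_j$ would contain $e_r$. Hence $o_j$ and $g_j$ are the operation and the successful guess of $e_r$. Moreover, $S$ contains the first $k'-1$ calls of $j$ but not $e_r$, so $\#_j(S)=k'-1$.

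It follows that $e_{s+1},\dots,e_t$ belong to distinct threads. It also follows that when the loop reaches the tag of such an $e_r$, it prepends $e_r$ and moves to its successful guess. After prepending $e_{s+1}$ it reaches the tag of $e_s$, or $(1,0)$ if $s=0$. This has the form $(j,\#_j(S)\bmod2)$, so the loop stops, with $S\cdot U=e_1\cdots e_t$. ∎

### C. Exactness

*Proof of Theorem 5.* Let $G\ge1$ be geometric with success probability $p=1/(2n)$, and let $\mu$ be the distribution of $(2G,\,2G+n)$. The expected length of a call is $5n$. The delayed atomic object can be run by making an independent trial at every second step of a call, until the first success.

*Mark* the steps at which a CAS succeeds in the implementation, and those at which a trial succeeds in the delayed object. We show that marked traces have the same distribution in both systems.

By Lemma 8, the two systems have the same rules for when a marked trace is consistent: marks occur at even steps of a call, the call returns $n$ of its own steps later, and results are given by $\mathit{res}$ in the order of the marks.

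Fix a consistent marked trace with $a$ successful and $b$ failed attempts. It determines the content of $W$ at every position. The implementation produces it if and only if both of the following hold:

- the environment makes the recorded choices;
- each guess that is tried equals that content if the step is marked, and differs from it otherwise.

These are conditions on distinct independent guesses, each compared with a fixed value. The probability is therefore $p^a(1-p)^b$ times the product of the probabilities of the environment's choices. The delayed atomic object gives the same product. ∎

We used full histories for readability. It suffices to keep, in place of $S$, the state of the object and each thread's call count and last result. If the object's transition takes fixed time, the local work can then be padded to fixed time, since line 9 needs at most $n$ iterations.

### D. Transferring proofs from atomic programs

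An environment may itself contain other objects. Theorem 5 can therefore be applied to the objects of a program one at a time. It also applies to policies other than non-interference.

**Corollary 9.** Let $P$ be a randomized program with $n$ threads that communicate only through atomic operations, with local computation folded into these operations. Regard its whole shared memory as one object, implemented as above. For every schedule $\sigma$ there is a random schedule $\sigma'$, independent of $P$, its inputs and its coins, such that the sequence of calls that take effect under $\sigma$, with their results, is distributed as the atomic run of $P$ under $\sigma'$.

*Proof.* By the equality of marked traces, we may use the delayed atomic object. Draw an infinite sequence of delays for each thread in advance. Together with $\sigma$, these determine the positions at which its successive calls would take effect. Let $\sigma'$ list the threads at those positions. ∎

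Suppose that two inputs give the same distribution on the observed calls and results under every atomic schedule. By averaging over $\sigma'$, they still do after the construction is applied. This includes declassification policies, which require such equality only for inputs that agree on the released information.

## VI. Deterministic Implementations

### A. Chains

We pass each call upwards through one log per level. The device of refreshing a log twice is due to Afek, Dauber and Touitou [1]; see also [16].

*Proof of Theorem 6(1).* Number the levels in use $1<\dots<L$, so $L\le n$. Give calls unique identifiers. Keep initially empty logs $\Lambda_0,\dots,\Lambda_L$, of which $\Lambda_0$ is never written, and an initially empty announcement location $R_i$ for each thread. A call $c$ of thread $i$ at level $\ell$ runs:

```
store R_i c
for k = ℓ,...,L, do twice:
    old := load Λ_k
    low := load Λ_(k-1)
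    ann := the calls loaded from R_j, for all j of level k
    CAS(Λ_k, old, old · (the calls of low · ann not in old, in order))
w := load Λ_ℓ
return res(the prefix of w ending with c)
```

The number of steps is $O(n)$ and depends only on $\ell$. By induction on time, each $\Lambda_k$ only grows, it contains distinct calls of level at most $k$, and its calls of level below $k$ form a prefix of $\Lambda_{k-1}$.

We claim that $c$ is in $\Lambda_k$ after its two rounds for $k$. By induction on $k$, throughout these rounds $c$ is in $R_i$ (if $k=\ell$) or in $\Lambda_{k-1}$ (if $k>\ell$). If either CAS succeeds, the claim follows. Otherwise $\Lambda_k$ grew during both rounds. A CAS that changed it during the second round expected a longer log than the one present when the first round began. Its thread thus loaded $\Lambda_k$ after that moment, and then saw $c$. This proves the claim.

Each completed call therefore enters $\Lambda_L$ between its start and its return, so $\Lambda_L$ respects real-time order. Since $\Lambda_L|\ell$ is a prefix of $\Lambda_\ell$, Definition 1 shows that the results agree with $\Lambda_L$. This gives linearizability.

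Finally, consider the logs and announcement locations of level at most $\ell$. Only threads of level at most $\ell$ write to them. They do so at fixed steps of their calls, using only their own calls and values loaded from these same locations. Their results and return times are thus independent of all higher workloads. ∎

### B. All other lattices

We find a configuration in which the next steps of three threads decide the order of their calls. The final case analysis follows the style of valency arguments [10], [14].

*Proof of Theorem 6(2).* Suppose the diamond object has such an implementation. For a schedule $\sigma$ over $\{A,C_1,C_2\}$, let $g_k(\sigma)$ be the result of $G_k$ in $\sigma G_k^*$, and let $c_k(\sigma)$ be the result of $C_k$ in $\sigma C_k^*$.

*A fixed step makes the assignment visible.* By (1), in $\sigma G_1^*G_2^*$ the two readers return $g_1(\sigma)$ and $g_2(\sigma)$. Linearizability gives $g_1(\sigma)\le g_2(\sigma)$. By symmetry the two are equal; call their value $g(\sigma)$.

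By (1), $g_1$ is unchanged by deleting the steps of $C_2$, and $g_2$ by deleting those of $C_1$. So $g(\sigma)$ depends only on the number of steps of $A$. It is $0$ before $A$ starts and $1$ after $A$ returns. Choose $\alpha$ with

$$g(A^\alpha)=0,\qquad g(A^{\alpha+1})=1.$$

*The heap records the order.* The heap after $\sigma$ determines $g(\sigma)$, because the readers have not yet moved. If $\sigma$ has $\alpha+1$ steps of $A$, the heap also determines $c_k(\sigma)$. To see this, run

$$\sigma\,G_{3-k}^*\,T^*\,C_k^*.$$

The reader returns $1$, so the call of $A$ is linearized before that of $T$. By (1), $C_k$ returns $c_k(\sigma)$. If this is $0$, the call of $C_k$ precedes that of $A$, and $T$ reports $y_k=0$. If it is $1$, then $T$ reports $y_k\in\{\bot,1\}$. The report of $T$ depends only on the heap after $\sigma$.

*A critical configuration.* Consider $c_k(A^\alpha C_k^{\,j}A)$ as a function of $j$. For $j=0$ it is $1$, by (1) and linearizability of the run $A^{\alpha+1}G_{3-k}^*C_k^*$. For large $j$ it is $0$: the call of $C_k$ finishes within $A^\alpha C_k^{\,j}$, and a reader started at that point returns $0$. Choose $j_k$ such that the value is $1$ at $j_k$ and $0$ at $j_k+1$, and put

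$$\rho=A^\alpha C_1^{\,j_1}C_2^{\,j_2}.$$

For a sequence $\tau$ of distinct threads from $\{A,C_1,C_2\}$, let $[\tau]$ be the heap after $\rho\tau$. If $\tau$ contains $A$, then (1) shows that $c_k(\rho\tau)=0$ exactly when $C_k$ occurs before $A$ in $\tau$. Consequently,

$$[\tau]\text{ determines whether }A\text{ occurs in }\tau\text{ and, if so, which threads precede it.}\tag{2}$$

*No instructions fit.* Let $f,\varphi_1,\varphi_2$ be the next instructions of $A,C_1,C_2$ after $\rho$, counting an idle step as a load. By (2), $[C_kA]\ne[AC_k]$. So all three act on the same location, and $f$ does not commute with $\varphi_1$. Let $v$ be the content of that location after $\rho$.

From $[A]\ne[\varepsilon]$, $[C_1A]\ne[C_1]$ and $[C_1A]\ne[A]$ we get

$$f(v)\ne v,\qquad f(\varphi_1v)\ne\varphi_1v,\qquad f(\varphi_1v)\ne f(v).$$

Thus $f$ changes two values into different values, so it is not a conditional store. From $[C_1A]\ne[A]$, $[C_2C_1A]\ne[C_2A]$ and $[C_2C_1A]\ne[C_1A]$ we get

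$$\varphi_1(v)\ne v,\qquad \varphi_1(\varphi_2v)\ne\varphi_2v,\qquad \varphi_1(\varphi_2v)\ne\varphi_1(v).$$

So $\varphi_1$ is not a conditional store either. Both must belong to the commuting family, a contradiction. ∎

## VII. Lower Bounds

### A. Non-interference rules out helping

Take the lattice of subsets of $\{0,\dots,m\}\cup\{z,p,t\}$, with the following $3m+4$ threads:

| Threads | Level | Operation |
|---|---|---|
| writers $W_i$, $0\le i\le m$ | $\{i\}$ | append $i$ to a log; return nothing |
| readers $Z_i$, $1\le i\le m$ | $\{i,z\}$ | read |
| probes $P_{-1},P_0,\dots,P_m$ | $\{0,\dots,m,p\}$ | read |
| final reader $T$ | $\{0,\dots,m,t\}$ | read |

A read returns, in order, the entries of the log that belong to the reader's level. This *log object* is secure. Fix a secure implementation of it, possibly randomized. For $i\ge1$, let $q_i(k)$ be the probability that $Z_i$ sees $i$ in the run $W_i^kZ_i^*$.

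**Lemma 10.** Let $i\ge1$. Let $\sigma$ be a schedule of writers and probes with exactly $k$ steps of $W_i$ and no $W_i^*$. Let $Q$ be $T$ or a probe that does not occur in $\sigma$. Then $Q$ sees $i$ in $\sigma Q^*$ with probability $q_i(k)$.

*Proof.* Call this probability $q$. The levels of $Z_i$ and $Q$ are incomparable, and only $W_i$ and $Z_i$ have levels contained in $\{i,z\}$. By (1), in both $\sigma Z_i^*Q^*$ and $\sigma Q^*Z_i^*$, the reader $Z_i$ sees $i$ with probability $q_i(k)$, and $Q$ sees it with probability $q$. By linearizability, if the earlier reader sees $i$, so does the later one. The two runs give $q_i(k)\le q$ and $q\le q_i(k)$. ∎

For integers $k_1,\dots,k_m\ge0$, put

$$\rho=W_1^{k_1}\cdots W_m^{k_m}W_0^*,\qquad p_i=q_i(k_i+1)-q_i(k_i).$$

Let $\tau$ be a sequence of distinct indices from $\{1,\dots,m\}$. As a schedule, it gives one step to each corresponding writer. The *tail* of the run $\rho\tau T^*$ is the part of $T$'s result after the entry $0$.

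**Lemma 11.** With probability one, the tail is a subsequence of $\tau$. Each $i$ in $\tau$ occurs in the tail with probability $p_i$.

*Proof.* Let $\tau=i_1\cdots i_r$, and insert probes:

$$W_1^{k_1}\cdots W_m^{k_m}\;P_{-1}^*\,W_0^*\,P_0^*\;W_{i_1}P_1^*\cdots W_{i_r}P_r^*\;T^*.$$

By (1), this does not change the distribution of $T$'s result. By linearizability, each of the returned logs $L_{-1},L_0,\dots,L_r,L_T$ is a prefix of the next, and $0$ first appears in $L_0$.

For $i\ge1$, the events "$i$ is in the log" increase along this sequence. By Lemma 10, consecutive events have equal probability unless a step of $W_i$ lies between them, in which case the probability rises by $p_i$. Nested events of equal probability coincide almost surely. So almost surely $L_0=L_{-1}\cdot0$, each $L_j$ with $j\ge1$ is $L_{j-1}$ or $L_{j-1}\cdot i_j$, and $L_T=L_r$. The entry $i_j$ is added with probability $p_{i_j}$. ∎

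Now fix an outcome $\omega$ of the coins used in $\rho$ and in the next step of each of $W_1,\dots,W_m$. Apart from a null set, there are countably many such outcomes, each of positive probability. Given $\omega$, each writer is about to apply a fixed instruction to a fixed location, where an idle step again counts as a load. Write $[\tau]$ for the heap after $\rho\tau$.

The result of $T$ depends only on this heap and on $T$'s own coins. Lemma 11 therefore implies:

$$\text{if }u\text{ is a possible tail from }[\tau]\text{ and }[\tau']=[\tau],\text{ then }u\text{ is a subsequence of }\tau'.\tag{3}$$

### B. Commuting instructions

*Proof of Theorem 6(3).* Take the log object with $m=k+1$. In a deterministic implementation, $q_i$ takes only the values $0$ and $1$. It starts at $0$ and reaches $1$, so we can choose $k_i$ with $p_i=1$. By Lemma 11 the tail equals $\tau$. Hence $\tau\mapsto[\tau]$ is injective.

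For $i\ne j$, the inequality $[ij]\ne[ji]$ shows that the next instructions of $W_i$ and $W_j$ act on the same location and do not commute. The inequalities $[j]\ne[\varepsilon]$, $[ij]\ne[i]$ and $[ij]\ne[j]$ show that the instruction of $W_j$ is not a conditional store. We thus have $k+1$ pairwise non-commuting instructions in $k$ commuting families, which is impossible. ∎

### C. The cost of randomized implementations

Conditional stores can record only a little of the order in which they were executed.

**Lemma 12.** Suppose all instructions are conditional stores, and let $\tau$ be a uniformly random permutation of $1,\dots,m$. For every $s\ge1$, the tail $u$ satisfies

$$\Pr[\,|u|\ge s\,]\le m/s!.$$

*Proof.* We prove the bound for each $\omega$. Let $v_x$ be the content of location $x$ after $\rho$. For $w\ne v_x$, a *route to* $(x,w)$ is a sequence of distinct writers, all about to access $x$, whose instructions take $v_x$ to $w$ and change the value at every step.

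A conditional store can write only one value, so the last writer of a route determines $(x,w)$. Hence at most $m$ pairs have a route. For such a pair, let $D(x,w)$ be the set of writers that lie on every route to it.

*The members of $D(x,w)$ occur in the same order on all routes.* Suppose $i$ precedes $j$ on one route and follows it on another. Follow the first route through $i$, and continue with the part of the second route after $i$. The value after $i$ is the same on both routes, so this sequence changes the value at every step and ends at $w$. It avoids $j$. If a writer occurs twice, remove everything after its first occurrence up to and including its second. Repeating this yields a route that avoids $j$, a contradiction.

*A nonempty tail lies in one such set.* Suppose $u$ contains $i$ before $j$, and these writers access different locations. Moving all steps on $j$'s location to the front of $\tau$ preserves the heap, contrary to (3). So all writers in $u$ access one location $x$. Let $w$ be its content in $[\tau]$.

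If $w=v_x$, deleting the steps on $x$ preserves the heap, again contrary to (3). So $w\ne v_x$. Replacing the steps on $x$ by any route to $(x,w)$ preserves the heap. By (3), every member of $u$ is therefore in $D(x,w)$.

The steps of $\tau$ that change $x$ themselves form a route to $(x,w)$. So if $|u|\ge s$, one of at most $m$ fixed sets, of size at least $s$, occurs in $\tau$ in its prescribed order. Each such event has probability at most $1/s!$. ∎

*Proof of Theorem 7.* We use the log object.

(1) We have $q_i(0)=0$. By Markov's inequality, $W_i$ running alone returns within $\lfloor2B\rfloor$ steps with probability at least $1/2$. So $q_i(\lfloor2B\rfloor)\ge1/2$, and we can choose $k_i$ with $p_i\ge1/(4B)$. Let $s$ be least with $s!\ge m^2$. Lemmas 11 and 12 give

$$\frac m{4B}\le\sum_{i=1}^m p_i=\mathbb E|u|\le(s-1)+m\cdot\frac m{s!}\le s.$$

Thus $B\ge m/(4s)$, and $s=O(\log m/\log\log m)$.

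(2) By Proposition 4 the implementation is secure, so Lemma 12 applies. Its delay distribution has $\mathbb E K\le\mathbb E R\le B$. By Markov's inequality, some $k\ge0$ has $\Pr[K=k+1]\ge1/(4B)$. Take every $k_i$ equal to $k$. Since delays are independent, the tail contains all $m$ writers with probability at least $(4B)^{-m}$. Lemma 12 with $s=m$ gives $(4B)^{-m}\le m/m!$. Hence

$$B\ge\tfrac14\big((m-1)!\big)^{1/m}=\Omega(m).\qquad∎$$

## VIII. Related Work

### A. Logics for non-interference

Sabelfeld and Sands [18] showed how lock-step bisimulations yield probabilistic non-interference for a whole class of schedulers. SeLoC [11] establishes such bisimulations for higher-order, fine-grained programs, and was our starting point. Our results concern the existence of secure modules and do not affect the soundness of that logic. They show that deterministic non-blocking modules cannot in general support secret-dependent calls once the lattice has incomparable levels.

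### B. Multilevel concurrency control

Reed and Kanodia [17] studied synchronization in which readers must not signal to writers. Ammann, Jajodia and Frankl [2] studied which one-directional communication structures admit a consistent ordering of events.

The closest impossibility result we know is that of Sheff *et al.* [19], who show that some individually secure distributed transactions cannot be scheduled securely. Their transactions span sites that may not influence each other. In our model all threads may use all locations, and only the observable trace is constrained. The answer then depends on the lattice, the instructions and the availability of coins.

Other secrecy requirements for concurrent objects have been studied under the names of history independence [3], auditing without leaks [5], and non-leaking objects [6].

### C. Universal constructions and helping

Announcement locations, and the analysis of instructions by whether they commute or overwrite, come from Herlihy [14]. Censor-Hillel, Petrank and Timnat [8] proved that deterministic wait-free implementations of objects such as queues from CAS need helping. Lemmas 10 and 11 derive a distributional absence of helping from security, without assuming anything about linearization points.

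Ben-David and Blelloch [7] use random priorities and fixed delays to bound from below the success probability of a lock attempt. Our construction needs that probability to be exactly independent of contention.

### D. Preserving probabilistic properties

Golab, Higham and Woelfel [13] showed that linearizability does not preserve the distributions of randomized clients. They introduced strong linearizability, which Attiya and Enea [4] related to the preservation of hyperproperties. This notion matches adversaries that see all past coins. It does not ensure that the matching schedule is independent of secrets.

For weaker adversaries, [13] proves an impossibility result for a class of deterministic implementations. Denysyuk and Woelfel [9] show that composition under an oblivious adversary requires, roughly, that all operations of a process have the same length and linearization point. Our construction achieves such uniformity in distribution, and Corollary 9 gives the corresponding transfer theorem for every object.

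## IX. Conclusions and Future Work

CAS is universal for non-interfering objects on every lattice when threads have private coins, and exactly on chains when they do not. For general lattices, the cost per call is linear in the number of threads, up to a factor of $\log n/\log\log n$.

Several questions remain open. We have closed that last gap only for exact implementations. Theorem 7 does not cover fetch-and-add, and our negative results concern perfect rather than approximate non-interference. Our construction needs a bound on the number of threads, and Theorem 7 shows that its cost must grow with this bound. Finally, a probabilistic extension of SeLoC could take the delayed atomic object as a module specification, so that the construction is verified once for all clients.

## References

[1] Y. Afek, D. Dauber, and D. Touitou, "Wait-free made fast," STOC, 1995.

[2] P. Ammann, S. Jajodia, and P. Frankl, "Globally consistent event ordering in one-directional distributed environments," Tech. Rep. ISSE-TR-93-104, George Mason University, 1993.

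[3] H. Attiya, M. A. Bender, M. Farach-Colton, R. Oshman, and N. Schiller, "History-independent concurrent objects," PODC, 2024.

[4] H. Attiya and C. Enea, "Putting strong linearizability in context: Preserving hyperproperties in programs that use concurrent objects," DISC, 2019.

[5] H. Attiya, A. Fernández Anta, A. Milani, A. Rapetti, and C. Travers, "Auditing without leaks despite curiosity," PODC, 2025.

[6] H. Attiya, R. Oshman, N. Schiller, and C. Travers, "Non-leaking concurrent objects," arXiv:2608.22288, 2026.

[7] N. Ben-David and G. E. Blelloch, "Fast and fair randomized wait-free locks," PODC, 2022.

[8] K. Censor-Hillel, E. Petrank, and S. Timnat, "Help!," PODC, 2015.

[9] O. Denysyuk and P. Woelfel, "Are shared objects composable under an oblivious adversary?," PODC, 2016.

[10] M. J. Fischer, N. A. Lynch, and M. S. Paterson, "Impossibility of distributed consensus with one faulty process," J. ACM 32(2), 1985.

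[11] D. Frumin, R. Krebbers, and L. Birkedal, "Compositional non-interference for fine-grained concurrent programs," arXiv:1910.00905, 2019.

[12] J. A. Goguen and J. Meseguer, "Security policies and security models," IEEE S&P, 1982.

[13] W. Golab, L. Higham, and P. Woelfel, "Linearizable implementations do not suffice for randomized distributed computation," STOC, 2011.

[14] M. Herlihy, "Wait-free synchronization," ACM TOPLAS 13(1), 1991.

[15] M. Herlihy and J. M. Wing, "Linearizability: A correctness condition for concurrent objects," ACM TOPLAS 12(3), 1990.

[16] P. Jayanti, "f-arrays: Implementation and applications," PODC, 2002.

[17] D. P. Reed and R. K. Kanodia, "Synchronization with eventcounts and sequencers," Commun. ACM 22(2), 1979.

[18] A. Sabelfeld and D. Sands, "Probabilistic noninterference for multi-threaded programs," CSFW, 2000.

[19] I. Sheff, T. Magrino, J. Liu, A. C. Myers, and R. van Renesse, "Safe serializable secure scheduling: Transactions and the trade-off between security and consistency," CCS, 2016.
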